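\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\HFKH}{\widehat{\mathrm{HFK}}}
\newcommand{\CFKH}{\widehat{\mathrm{CFK}}}
\newcommand{\STH}{\widehat{\mathscr{T}}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\SLH}{\widehat{\mathscr{L}}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The Transverse Invariant of a Binding]{A Short Proof that the Transverse Invariant of a Binding is Nonzero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T\subset(Y,\xi)$ be the connected binding of an open book compatible with $\xi$. Vela-Vick proved that the transverse invariant $\STH(T)\in\HFKH(-Y,T)$ is nonzero. We give a short proof directly from the definition. For every monodromy, we exhibit a Heegaard diagram in which no nonnegative domain missing the basepoints joins the distinguished generator to another generator.
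\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lisca, Ozsv\'ath, Stipsicz and Szab\'o \cite{LOSS} associate to a null-homologous transverse knot $T$ in a closed contact 3-manifold $(Y,\xi)$ a class $\STH(T)$ in the knot Floer homology group $\HFKH(-Y,T)$. The class is represented by an explicit generator $\x$ in a Heegaard diagram built from an open book. It is easy to see that $\x$ is a cycle, and usually hard to decide whether it is a boundary.

In this paper, we give a new proof of the following theorem.

\begin{theorem}[Vela-Vick \cite{V}]\label{thm:binding}
If a transverse knot $T\subset(Y,\xi)$ is the binding of an open book compatible with $\xi$, then $\STH(T)\neq0$.
\end{theorem}

\begin{remark}
The contact structure may be tight or overtwisted. Since $\STH(T)$ is the image of the invariant $\ST(T)\in\mathrm{HFK}^-(-Y,T)$ under the map that sets $U=0$, the latter is nonzero as well.
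\end{remark}

The proof in \cite{V} first reduces to the case where the monodromy is a negative power of the boundary Dehn twist. This step uses factorizations in the mapping class group and the naturality of the invariant under contact surgery \cite{OSt}. The remaining diagrams are treated by a case analysis of domains.

Two later proofs give more general results, and reach Theorem~\ref{thm:binding} through comparison theorems. Etnyre and Vela-Vick \cite{EV} show that a sutured contact invariant is nonzero for every binding, using universal tightness, convex decomposition and gluing maps. Stipsicz and V\'ertesi \cite{StV} identify that invariant with $\STH$. Tovstopyat-Nelip \cite{TN} shows that the BRAID invariant of the union of the binding with any braid is nonzero. The BRAID invariant of a knot equals $\STH$ by work of Baldwin, Vela-Vick and V\'ertesi \cite{BVV}. A related statement, for the contact generator in a different diagram, is proved in \cite{BV}.

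Our argument uses no maps between Floer groups, no comparison with another invariant, and no reduction to special monodromies. The only fact it needs about holomorphic disks is that their domains are nonnegative. After one stabilization, the monodromy contains a right-handed twist along a new boundary component. We arrange that the multiplicities of a nonnegative domain with corners at $\x$ can only increase along certain straight segments across the twisting annulus. These segments start next to $\x$ and end in the region of a basepoint, so the domain vanishes.

The stabilized open book, the choice of basis, and the idea of following multiplicities through the twisting annulus come from \cite{V}. Finger moves on the monodromy half of such a diagram are also familiar: Plamenevskaya \cite{P} and He and Truong \cite{HT} use them to obtain nice diagrams. What is new here, to our knowledge, is that a few such moves force the monotonicity just described, whatever the monodromy.

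Section~\ref{sec:background} recalls the definitions and the standard facts that we use. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:binding}.

\section{Background}\label{sec:background}

\subsection{Contact Geometry Preliminaries}\label{sub:contact}

A contact form is \emph{compatible} with an open book if it is positive on the oriented binding and its Reeb field is positively transverse to the interiors of the pages. Any two compatible forms are joined by a path of compatible forms (\cite{Gi}; see also \cite[Section~2.2]{LOSS}). By Gray's theorem, the transverse knot type of the binding does not depend on which one we use.

Let $(T,\pi)$ be an open book with connected binding, page $S$ and monodromy $\phi$. We use the compatible form $\eta$ of Thurston and Winkelnkemper \cite{TW,Et}. The binding has a neighborhood $V=S^1\times D^2$, with positively oriented coordinates $(\theta,r,\sigma)$ and $r\leq1$, on which $T=\{r=0\}$, $\pi=\sigma$, and
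\[
\eta=f(r)\,d\theta+h(r)\,d\sigma .
\]
Here $f>0$, and $f'<0$ for $r>0$. The function $h$ is nondecreasing, equals $r^2$ near $0$, and is a constant greater than $f$ for $r\geq1/2$. On $V-T$ the Reeb field is a positive multiple of $h'\partial_\theta-f'\partial_\sigma$. The monodromy $\phi$ is the return map of a flow that is generated by $\partial_\sigma$ on $V$, so it is the identity on $S\cap V$.

An oriented Legendrian knot can be made positively transverse by a small push in a direction tangent to $\xi$. It is a \emph{Legendrian approximation} of any knot transversely isotopic to this pushoff.

\subsection{Heegaard Floer Preliminaries}\label{sub:HF}

We work over $\Z/2$ and refer to \cite{OS1,OS2} for the constructions. Let $(\Sigma,\beta,\alpha,w,z)$ be a doubly-pointed Heegaard diagram. A \emph{generator} is a set of intersection points with exactly one point on each $\alpha$-curve and on each $\beta$-curve. A \emph{region} is a component of the complement of the curves. The shadow of a Whitney disk between generators $\x$ and $\y$ is an integer combination $D$ of regions, which we call a \emph{domain connecting $\x$ and $\y$}. The direction of the disk will play no role. We write $D(p)$ for the multiplicity of $D$ at a point $p$.

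The \emph{jump} of $D$ across a cooriented curve is the multiplicity on the positive side minus the multiplicity on the negative side. Up to sign, this is the coefficient of $\partial D$. The definition of a Whitney disk therefore gives:
\begin{enumerate}
\item[(J)] Along an $\alpha$- or $\beta$-curve, the jump of $D$ can change only at the point of $\x$ and at the point of $\y$ on that curve.
\end{enumerate}

The diagram is \emph{weakly admissible} if every nonzero domain connecting a generator to itself, with $D(z)=D(w)=0$, has multiplicities of both signs. In that case $\HFKH$ is the homology of a complex $\CFKH$ with the generators as a basis. Its differential counts holomorphic disks, all of whose domains satisfy $D\geq0$ and $D(z)=D(w)=0$.

\subsection{Invariants of Legendrian and Transverse Knots}\label{sub:LOSS}

Let $L$ be an oriented null-homologous Legendrian knot lying on a page $F$ of a compatible open book with monodromy $\Phi$. Choose disjoint arcs $a_0,\dots,a_n$ that cut $F$ into a disk, such that $L$ crosses $a_0$ once and misses the others. Let $b_i$ be a pushoff of $a_i$ whose endpoints are moved in the direction of $\partial F$ and which crosses $a_i$ at a single point $x_i$. Between $a_i$ and $b_i$ lie two thin \emph{triangles}. Each has a vertex at $x_i$, a \emph{leg} on $a_i$, a leg on $b_i$, and a \emph{base} on $\partial F$. Let $Z\subset F$ be the complement of all the closed triangles.

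Let $\overline F$ be a second copy of $F$ with the opposite orientation, and write $\overline X$ for the copy of a subset $X\subset F$. Following \cite{HKM}, set
\[
\Sigma=F\cup_\partial\overline F,\qquad \alpha_i=a_i\cup\overline{a_i},\qquad \beta_i=b_i\cup\overline{\Phi(b_i)} .
\]
Put $z$ in $Z$. Depending on which side of $x_0$ it passes, $L$ crosses one of the two triangles at $x_0$. Arrange that it enters through $a_0$ and leaves through $b_0$, and put $w$ in that triangle. (We name the basepoints as in \cite{V}.)

The generator $\x=(x_0,\dots,x_n)$ is a cycle, and its class is the invariant $\SLH(L)\in\HFKH(-Y,L)$. By \cite[Theorems~1.1 and~1.5]{LOSS}, up to isomorphism this class is independent of the choices, including the representative $\Phi$ of the mapping class, and it is the same for all Legendrian approximations $L$ of a transverse knot $T$. It is then denoted $\STH(T)$.

\section{Proof of Theorem~\ref{thm:binding}}\label{sec:proof}

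In Section~\ref{sub:diagram} we place a Legendrian approximation of $T$ on a page and choose the diagram. Section~\ref{sub:monotone} proves the monotonicity of multiplicities. Admissibility and nonvanishing both follow from it in Section~\ref{sub:computing}.

\subsection{Constructing the pointed diagram}\label{sub:diagram}

We begin with the stabilization used in \cite{V}. To keep the paper self-contained, we construct it by a formula that leaves both the contact form and the knot $T$ unchanged.

\begin{lemma}\label{lem:stabilize}
There is an open book compatible with $(Y,\xi)$, with page $F$ and monodromy $\psi\circ\tau$, such that:
\begin{enumerate}
\item $\partial F$ has two components, $T$ and $B$, and $F$ contains a Legendrian approximation $L$ of $T$ that is parallel to $T$ as an oriented curve;
\item $\tau$ is a right-handed Dehn twist along $B$;
\item $\psi$ is the identity near $\partial F$ and near an arc $a_0$ that joins $B$ to $T$ and crosses $L$ once.
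\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sub:contact}, with $\xi=\ker\eta$. Choose a smooth nondecreasing function $\rho(r)$ that equals $0$ for $r\leq1/2$ and $1$ near $r=1$, with $\rho(3/4)=1/2$ and $\rho'(3/4)>0$. Define
\[
\zeta(\theta,r)=\rho(r)-(1-\rho(r))e^{i\theta},\qquad \pi'=\sigma+\arg\zeta
\]
on $V$, and let $\pi'=\pi$ outside $V$. The function $\zeta$ vanishes only at $(\theta,r)=(0,3/4)$, where it is an orientation-preserving local diffeomorphism. So $\pi'$ is an open book with binding $T\cup B$, where $B=\{\zeta=0\}$ is oriented by $\sigma$. The form $\eta$ is positive on $T$ and on $B$. The value of $d\pi'$ on $h'\partial_\theta-f'\partial_\sigma$ is $h'-f'>0$ for $0<r\leq1/2$, and $-f'>0$ for $r\geq1/2$. Hence $\eta$ is compatible with $\pi'$.

Inside $V$, the new page $F$ is the graph $\sigma=-\arg\zeta$. Thus $F$ is $S$ with a hole at the zero of $\zeta$. The flow that defines $\phi$ still has return map $\phi$, but near $B$ its orbits must be changed to meridians. In the coordinates $(\sigma,\zeta)$, replace $\partial_\sigma$ by $\chi\,\partial_\sigma+(1-\chi)\,\partial_{\arg\zeta}$, where $\chi(|\zeta|)$ rises from $0$ near $B$ to $1$ a little further out. The return map now rotates each small circle $|\zeta|=\mathrm{const}$ counterclockwise by $1-\chi$ full turns. This bends arcs leaving $B$ to the right, so it is a right-handed twist $\tau$. We take $\psi=\phi$ and $a_0=\{\theta=0,\ r\leq3/4\}$.

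Finally, for $r\leq1/2$ the page meets the torus of radius $r$ in a circle $c_r$ on which $\theta+\sigma$ is constant. On its tangent vector $\partial_\theta-\partial_\sigma$ the form $\eta$ equals $f-h$, which decreases strictly from a positive to a negative value. If $r_0$ is its zero, then $L=c_{r_0}$ is Legendrian. Since $\partial_r\in\xi$, the circles $c_r$ with $0\leq r<r_0$ form a transverse isotopy from $T$ to the positive pushoff of $L$.
\end{proof}

Let $g$ be the genus of $F$. Complete $a_0$ to a basis by arcs $a_1,\dots,a_{2g}$ that miss $L$ and have their endpoints on $B$, and form the diagram of Section~\ref{sub:LOSS}. One triangle has its base on $T$. Since $L$ is oriented like $T$, this is the triangle containing $w$. The other $N=4g+1$ triangles $\Delta_0,\dots,\Delta_{N-1}$ have their bases on $B$.

Choose a thin collar $C=(\R/N\Z)\times[0,1]$ of $B$ on which $\psi$ is the identity. Give it coordinates $(u,t)$, with $B=\{t=0\}$ oriented by $u$, such that
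\[
\Delta_j\cap C=[j,\,j+\tfrac12]\times[0,1].
\]
The leg $u=j$ lies on an $a$-arc, and the leg $u=j+\frac12$ on a $b$-arc. We number the triangles so that the leg $u=0$ lies on $a_0$. Up to smoothing along $\partial C$, we may take $\tau$ to be supported in $C$ and given by $\tau(u,t)=(u+Nt,t)$. Put $v=u-Nt$. In $\overline C$, the $\alpha$-curves are then the segments $u\in\Z$, and the $\beta$-curves are the segments $v\in\Z+\frac12$. See Figure~\ref{fig:collar}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=1.8,yscale=3.2]
\begin{scope}
\clip (0,0) rectangle (5,1);
\foreach \k in {-5,...,4} {\draw[blue] (\k+0.5,0) -- (\k+5.5,1);}
\end{scope}
\foreach \j in {0,...,5} {\draw[red] (\j,0) -- (\j,1);}
\draw (0,0) -- (5,0);
\draw (0,1) -- (5,1);
\foreach \j in {0,...,4} {
  \draw[line width=2pt] (\j,0) -- (\j+0.5,0);
  \node[below] at (\j+0.25,0) {$\Delta_{\j}$};
}
\draw[dashed,very thick,->] (1.1,0) -- (4.75,1);
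\node[above] at (4.75,1) {$\overline q$};
\node[left] at (0,0) {$t=0$};
\node[left] at (0,1) {$t=1$};
\end{tikzpicture}
\caption{The annulus $\overline C$ for $g=1$, in the coordinates $(u,t)$, with its left and right edges identified. The $\alpha$-curves are vertical and the $\beta$-curves are slanted. Multiplicities cannot decrease along the dashed segment.}
\label{fig:collar}
\end{figure}

It remains to choose the representative of $\psi$. Let $q=(-\frac14,1)\in C$. By Lemma~\ref{lem:stabilize}(3), there is an arc $\delta\subset Z$ from $q$ to $T$, running outside $C$ alongside $a_0$ and $b_0$, near which $\psi$ is the identity. On each leg $e$ of each $\Delta_j$, choose an interior point $p_e\notin C$. Join $T$ to $p_e$ by an arc $\delta_e$ that lies in $Z-C$ except for the endpoint $p_e$. Since $Z-C$ is a disk, we can take $\delta$ and all the $\delta_e$ to be pairwise disjoint.

We may assume that $\psi$ is also the identity near every $\delta_e$. Indeed, an isotopy supported near these arcs, and away from $\partial F\cup C\cup\delta$, shrinks them into a neighborhood of $T$ on which $\psi$ is the identity. If $k$ is its time-one map, replace $\psi$ by the isotopic map $k^{-1}\psi k$.

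Now $\Phi=\psi\circ\tau$ fixes $\delta$ and a neighborhood of each $\delta_e$ pointwise. So the arcs $\overline\delta$ and $\overline{\delta_e}$ meet no $\alpha$- or $\beta$-curve, except at the endpoints $\overline{p_e}$. Each has an endpoint on $T\cap Z$. Therefore:
\begin{enumerate}
\item[(A)] The point $\overline q$ lies in the region of $z$.
\item[(B)] Near $\overline{p_e}$ the diagram is a copy of the diagram near $p_e$, and the side containing $\overline{\delta_e}$ lies in the region of $z$.
\end{enumerate}

\subsection{Monotonicity}\label{sub:monotone}

\begin{lemma}\label{lem:monotone}
Let $D\geq0$ be a domain connecting $\x$ and a generator $\y$, with $D(z)=0$. In $\overline C$, the multiplicity of $D$ cannot decrease when one crosses an $\alpha$-curve in the direction of increasing $u$, or a $\beta$-curve in the direction of decreasing $v$.
\end{lemma}

\begin{proof}
Let $e$ be a leg of $\Delta_j$. Consider the arc $\widehat e$ of the $\alpha$- or $\beta$-curve containing $e$ that starts at the vertex of $\Delta_j$ in $\x$, follows $e$ to $B$, crosses $\overline C$, and continues to $\overline{p_e}$. Coorient $\widehat e$ so that along $e$ its positive side is $\Delta_j$. In $\overline C$, this is the direction of increasing $u$ for an $\alpha$-curve and of decreasing $v$ for a $\beta$-curve.

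At both ends of $\widehat e$, the negative side lies in the region of $z$. Along $e$ this holds because that side is $Z$, and at $\overline{p_e}$ it holds by (B). Since $D\geq0$ and $D(z)=0$, the jump of $D$ is nonnegative at both ends. The interior of $\widehat e$ contains no point of $\x$ and at most one point of $\y$, so by (J) the jump changes at most once. It is therefore nonnegative all along $\widehat e$. Every segment of an $\alpha$- or $\beta$-curve in $\overline C$ lies on some $\widehat e$.
\end{proof}

\subsection{Computing $\STH(T)$}\label{sub:computing}

\begin{proposition}\label{prop:isolated}
Let $D\geq0$ be a domain connecting $\x$ and a generator $\y$, with $D(z)=D(w)=0$. Then $D=0$ and $\y=\x$.
\end{proposition}

\begin{proof}
Fix $0\leq j<N$, and choose a generic point $(u_0,0)$ on the base of $\Delta_j$, so that $j<u_0<j+\frac12$. Follow the straight segment in $\overline C$ from $(u_0,0)$ to $(N-\frac14,1)=\overline q$. Along it, $u$ increases from $u_0$ to $N-\frac14$, and $v$ decreases from $u_0$ to $-\frac14$. By Lemma~\ref{lem:monotone} and (A),
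\[
0\leq D(\Delta_j)\leq D(\overline q)=D(z)=0 .
\]

The one remaining triangle contains $w$. So $D$ vanishes in all four quadrants at every $x_i$. On each $\alpha$- or $\beta$-curve, the jump is thus zero on both sides of the point of $\x$. By (J) it can change at only one other point of the curve, so it is zero everywhere. Hence $D$ is constant on $\Sigma$, which gives $D=0$ and $\y=\x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binding}]
Proposition~\ref{prop:isolated} with $\y=\x$ shows that the diagram is weakly admissible. For $\y\neq\x$, it shows that the differential counts no disk between $\y$ and $\x$. So $\x$ spans a direct summand of $\CFKH$ with zero differential, and $\STH(T)=\SLH(L)=[\x]\neq0$.
\end{proof}

\end{document}
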